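\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cU}{{\cal U}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{Equations of State of Bulk Gravitational Waves\\
{\large --- Selection by Regularity in the Midi-superspace ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a vacuum Bianchi type I brane, the four-dimensional constraint allows bulk gravitational waves to act as a fluid with any $w\ge1/3$. We determine which values come from a bulk without naked singularities, using the full nonlinear five-dimensional equations. The possible late-time exponents of the scale factors are exactly the Minkowski and Kasner exponents, $(\frac12,\frac12,\frac12)$, and the permutations of $(-\frac16,-\frac16,\frac12)$. A bulk fluid which remains dynamically important therefore has $w=1/3$ or $w=11$. For all other exponents we prove that the bulk curvature diverges. For $w=11$ we prove the existence of an exact smooth bulk without horizon, which is a slowly evolving AdS soliton.
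\end{abstract}

\section{Introduction}

The gravitational equations on a brane do not close, because they contain the Weyl tensor of the bulk~\cite{SMS}. A solution of them can be extended a short distance into the bulk, but the extension may become singular. Our purpose is to find which self-similar anisotropic cosmologies survive this test.

We work in the $Z_2$ symmetric model~\cite{RS} with no matter on the brane,
\begin{equation}
S=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\Big(R+\frac{12}{l^2}\Big)-\frac6{\kappa^2l}\int d^4x\sqrt{-g_{brane}}\ ,
\end{equation}
and set $l=1$. Each side of the brane satisfies $R_{MN}=-4g_{MN}$, with $K_{\mu\nu}=g_{\mu\nu}$ for the outward normal. For an isotropic brane the bulk is AdS-Schwarzschild, and its only effect is dark radiation with $w=1/3$~\cite{Kraus}.

Soda~\cite{Soda} studied the Bianchi type I midi-superspace, the simplest model with bulk waves. He found power-law solutions of the constraint on the brane, with mean scale factor $t^A$ for every $0\le A\le1/2$. In them the bulk acts as a fluid with
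\begin{equation}\label{w}
w=\frac2{3A}-1\ .
\end{equation}
He noted an apparent conflict with the holographic principle for $A<1/3$. The bulk was identified only for the Kasner-AdS solution~\cite{Frolov} and the isotropic cases.

Other work has often prescribed the Weyl anisotropic stress by hand~\cite{closure}. Exact anisotropic bulks were found in~\cite{Campos,Fabbri,Niz}, but apart from warped products they require matter on the brane. In particular, Fabbri et al.~\cite{Fabbri} showed that a static diagonal bulk cannot carry a moving anisotropic brane with isotropic stress. The work closest in spirit to ours is that of Janik and Peschanski~\cite{JP}. They selected the exponent of a boost-invariant plasma on a fixed flat boundary by requiring the leading late-time bulk metric to be nonsingular.

We borrow their idea of selection by regularity, and apply it to exact solutions with a gravitating brane. We assume neither an energy condition nor a bulk horizon. Only $A=0,\frac1{18},\frac13,\frac12$ remain. The value $A=\frac1{18}$ lies in the stiff range, and we construct its bulk from the AdS soliton~\cite{HM}.

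\section{Anisotropic Cosmology}

We write the midi-superspace metric as
\begin{equation}\label{metric}
ds^2=e^{2\beta(t,y)}(-dt^2+dy^2)+\sum_{i=1}^3e^{2\phi_i(t,y)}dx_i^2\ ,\qquad y\ge1\ .
\end{equation}
The $x_i$ may be periodic. The brane is at $y=1$, where $\beta=0$. Put $\lambda=\sum\phi_i$, $\chi_i=\phi_i-\lambda/3$ and $\pa_\pm=\pa_y\pm\pa_t$, and regard $\chi$ as a Euclidean vector. The Einstein equations are
\begin{align}
&\pa_+\pa_-\lambda+\pa_+\lambda\,\pa_-\lambda=12e^{2\beta}\ ,\label{E1}\\
&2\pa_+\pa_-\chi+\pa_+\lambda\,\pa_-\chi+\pa_-\lambda\,\pa_+\chi=0\ ,\label{E2}\\
&\pa_\pm^2\lambda-2\pa_\pm\beta\,\pa_\pm\lambda+\tfrac13(\pa_\pm\lambda)^2+|\pa_\pm\chi|^2=0\ ,\label{E3}\\
&\pa_+\pa_-\beta=\tfrac13\pa_+\lambda\,\pa_-\lambda-\tfrac12\pa_+\chi\cdot\pa_-\chi-2e^{2\beta}\ .\label{E4}
\end{align}
The junction conditions are $\lambda_y=-3$, $\beta_y=-1$, $\chi_y=0$. On the brane let $H_i=\dot\phi_i$, $H=\dot\lambda/3$ and $\sigma=\dot\chi$. There (\ref{E3}) reduces to Soda's constraint
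\begin{equation}\label{con}
\dot H+2H^2+\tfrac16|\sigma|^2=0\ .
\end{equation}
The Einstein tensor of the brane is $\mathrm{diag}(-3\cU,\ \cU+\Pi_i)$, where
\begin{equation}
\cU=H^2-\tfrac16|\sigma|^2\ ,\qquad \Pi=\dot\sigma+3H\sigma
\end{equation}
measure the density and the anisotropic stress of the bulk fluid.

Equations (\ref{E1}), (\ref{E2}), (\ref{E4}) form a semilinear wave system in two dimensions, so we may evolve in $y$. The constraints (\ref{E3}) propagate by the Bianchi identity. For a compact interval $J$ of brane time, let $\Delta_J$ be the triangle bounded by $J$ and two light rays. Its events can both receive a signal from $J$ and send one to $J$.

A smooth solution of (\ref{con}) determines a unique smooth bulk, either on all of $\Delta_J$ or on a maximal part $y<y_*$. It continues as long as $\beta$, $\pa_\pm\lambda$ and $\pa_\pm\chi$ are bounded, since (\ref{E4}) then bounds $\pa_\pm\beta$. We say there is a {\it naked singularity over $J$} if a polynomial curvature invariant of this bulk is unbounded. The bulk is {\it regular at late times} if this happens for no $J$ after some time.

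Now define $\tau=\mathrm{const}-\lambda$ and
\begin{equation}
\omega_\pm=\pa_\pm\tau\ ,\quad D_\pm=\frac{\pa_\pm}{\omega_\pm}\ ,\quad X_\pm=-D_\pm\chi\ ,\quad G=\frac9{|\nabla\lambda|^2}=\frac{9e^{2\beta}}{\omega_+\omega_-}\ .
\end{equation}
On the brane $\omega_\pm=3(1\mp H)$, and (\ref{E3}) gives $\pa_\pm(e^{-2\beta}\omega_\pm)\ge0$. Hence $\omega_\pm>0$ everywhere if $|H|<1$ on $J$. Substituting into (\ref{E1})--(\ref{E3}), we obtain a closed system along light rays, with $\tau$ as the parameter:
\begin{align}
D_\mp\log\omega_\pm&=1-\tfrac43G\ ,\label{om}\\
D_\mp X_\pm&=\tfrac12(X_\mp-X_\pm)+\tfrac43GX_\pm\ ,\label{X}\\
D_\pm G&=G\big[\tfrac43(G-1)-|X_\pm|^2\big]\ .\label{G}
\end{align}

\section{Vacuum Brane}

We say that a brane {\it has exponents} $p=(p_1,p_2,p_3)$ if
\begin{equation}\label{ss}
tH_i\to p_i\ ,\qquad t^2\dot H_i\to-p_i\qquad(t\to\infty)\ .
\end{equation}
No rate is assumed, and all the solutions of~\cite{Soda} are included. Write $p_i=A+b_i$ with $\sum b_i=0$. Then (\ref{con}) gives $|b|^2=6A(1-2A)$, and
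\begin{equation}\label{star}
t^2\cU\to\cU_*=A(3A-1)\ ,\qquad t^2\Pi\to\Pi_*=(3A-1)b\ .
\end{equation}

\begin{theorem}
A vacuum brane with exponents $p$ and a bulk regular at late times exists if and only if one of the following holds:
\begin{itemize}
\item[(a)] $p=0$, or $\sum p_i=\sum p_i^2=1$;
\item[(b)] $p=(\frac12,\frac12,\frac12)$;
\item[(c)] $p$ is a permutation of $(-\frac16,-\frac16,\frac12)$.
\end{itemize}
Every brane with other exponents has, for all large $t_0$, a naked singularity over $J=[t_0-t_0^{3/4},t_0+t_0^{3/4}]$, at depth $y_*\asymp t_0^{1/2}$. In case (c) there is a smooth future-global bulk with spatial topology $D^2\times T^2$ and no horizon.
\end{theorem}

Here $\asymp$ means equality up to bounded positive factors. Case (c) is constructed in Section~4, and the rest is proved in this section.

\subsection{Trivial bulk}

Case (a) is realized by $y^{-2}(dy^2-dt^2+\sum t^{2p_i}dx_i^2)$, which is smooth on every $\Delta_J$ with $J\subset(0,\infty)$. Our definition imposes nothing at $y=\infty$. Case (b) is realized by a brane moving in positive mass AdS-Schwarzschild. Once $H<1$ this brane is outside the horizon, and so is each $\Delta_J$.

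\subsection{The bulk near the brane}

Take $J$ as in the theorem, put $\e=t_0^{-1/2}$ and $y_1=\e^{-3/4}$, and normalize $\tau(t_0,1)=0$. All error terms are uniform as $\e\to0$.

\begin{lemma}
The solution exists on $\Delta_J\cap\{y\le2y_1\}$, with $e^{\tau/3}=y(1+o(1))$ and $y\omega_\pm=3+o(1)$. On the level set $\tau=\tau_1:=3\log y_1$,
\begin{equation}\label{init}
X_\pm=\e\big(-\tfrac16\Pi_*+o(1)\big)\ ,\qquad G=1+\e\big(\cU_*+o(1)\big)\ .
\end{equation}
\end{lemma}

\begin{proof}
In this region $\e^2y$ and $\e^4y^4$ are $o(1)$. We argue by continuity in $y$ from the bounds
\begin{equation}\label{boot}
\omega_\pm\le4/y\ ,\quad |G-1|\le M\e^4y^4\ ,\quad|\pa_\pm\chi\mp\sigma(t)|\le M\e^4y^3\ ,
\end{equation}
which hold on the brane for large $M$.

Put $Y=e^{\tau/3}$. By (\ref{om}), $D_\mp\log\pa_\pm Y=-\frac43(G-1)$. Integrate back to the brane point $t\pm(y-1)$, where $\pa_\pm Y=(1\mp H)Y$. Since $H=O(\e^2)$ and $\dot H=O(\e^4)$,
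\[
\pa_\pm Y(t,y)=Y(t,1)\big[1\mp H(t)y+O(\e^4y^4)\big]\ ,\qquad Y(t,1)=1+o(1)\ .
\]
This gives the assertions on $Y$ and $\omega_\pm$, together with
\[
\lambda_y=-3/y+O(\e^4y^3)\ ,\qquad\lambda_t=3H(t)+O(\e^4y^3)\ .
\]
Thus (\ref{E2}) becomes
\[
\chi_{yy}-\chi_{tt}-\frac3y\chi_y=3H(t)\sigma(t)+S\ ,\qquad S=O(\e^6y^3+\e^8y^6)\ .
\]
Split $\chi=\chi^{(1)}+\chi^{(2)}$, where $\chi^{(2)}$ has source $S$ and zero data. Integrating along rays, the function $n(y)=\sup_{t,\pm}|\pa_\pm\chi^{(2)}|$ satisfies $n\le\int_1^y(3n/y+\sup_t|S|)\,dy$. Therefore $n\le Cy^3(\e^6y+\e^8y^4)=o(\e^4y^3)$.

The function $j=y^{-3}\chi^{(1)}_y$ satisfies
\[
(\pa_y^2-\pa_t^2)(y^{3/2}j)=\frac3{4y^2}\,y^{3/2}j\ ,\qquad j(t,1)=0\ ,\quad j_y(t,1)=\Pi(t)\ .
\]
The coefficient on the right is positive, so iteration of d'Alembert's formula shows that the map $\Pi_i\mapsto j_i$ preserves positivity. It sends the constant $1$ to $\frac12(1-y^{-2})$. Hence $j=\frac12(1-y^{-2})\e^4(\Pi_*+o(1))$. Integrating $\pa_\mp\pa_\pm\chi^{(1)}=3y^2j+3H\sigma$, we find
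\begin{equation}\label{chi}
\pa_\pm\chi=\pm\sigma(t)+\tfrac12\e^4y^3(\Pi_*+o(1))+O(\e^4y)\ ,
\end{equation}
where the last constant is independent of $M$.

Finally, $m=1-1/G$ equals $H^2$ on the brane, and (\ref{G}) reads
\[
\pa_+(Y^{-4}m)=-Y^{-4}(1-m)|\pa_+\chi|^2/\omega_+\ .
\]
Inserting $|\pa_+\chi|^2=\e^4(|b|^2+o(1))+O(\e^6y^3+\e^8y^6)$ gives
\begin{equation}\label{m}
m=\e^4y^4\big[A^2-\tfrac16|b|^2(1-y^{-2})+o(1)\big]\ .
\end{equation}
For $M$ large and then $\e$ small, all of (\ref{boot}) is strictly improved, which closes the argument. As $\e^4y_1^4=\e$ and $\e^2y_1=o(\e)$, (\ref{chi}) and (\ref{m}) give (\ref{init}).
\end{proof}

\subsection{The bulk far from the brane}

By (\ref{star}), the conditions $\Pi_*=0$, $\cU_*\ge0$ characterize cases (a) and (b). In every other case the polynomial
\[
\bar G(\nu)=1+\cU_*\nu-\tfrac1{48}|\Pi_*|^2\nu^2
\]
has a unique positive root $\nu_*$. Define $\nu(\tau)$ by $d\nu/d\tau=\frac43\bar G\nu$ and $\nu(\tau_1)=\e$, so that $\nu$ increases to $\nu_*$. Direct substitution shows that $G=\bar G$ and $X_\pm=\bar X:=-\frac16\nu\Pi_*$ solve (\ref{X}) and (\ref{G}). These are the static bulks of~\cite{Campos,Fabbri}. Put $X_*=-\frac16\nu_*\Pi_*$.

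The term $\frac12(X_\mp-X_\pm)$ yields a maximum principle, similar to the light-cone estimates for Gowdy spacetimes~\cite{Moncrief}. We work in the closed triangle below an arbitrary point of the solution. Let $E(\tau)$ be the maximum of several functions $E_k\ge0$ on a level set of $\tau$. Suppose that each of them satisfies, along one family of rays,
\begin{equation}\label{mp}
DE_k\le\tfrac12(E-E_k)+\Lambda(\tau)E+\Sigma(\tau)\ ,\qquad\Lambda,\Sigma\ge0\ .
\end{equation}
Multiply by $e^{\tau/2}$, integrate along the rays and apply Gronwall's inequality. It follows that $E$ is bounded by the solution of $E'=\Lambda E+\Sigma$ with the same initial value.

Fix a small $\delta\le1/4$. Choose $\nu_2=\nu(\tau_2)<\nu_*$, independently of $\e$, such that $\bar G$ and $|\bar X-X_*|$ are less than $\delta/2$ at $\nu_2$.

On $[\tau_1,\tau_2]$ take $|X_\pm-\bar X|$ and $|G-\bar G|$ as the $E_k$. Apart from the exchange term, the right sides of (\ref{X}) and (\ref{G}) are $\frac43X_\pm$ and $\frac43(G-1)$, plus terms at least quadratic in $X_\pm$ and $G-1$. So (\ref{mp}) holds with $\Lambda=\frac43+C\nu$ and $\Sigma=0$, as long as $E\le\nu$. On the other hand $(\log\nu)'\ge\frac43-C\nu$, and $\int\nu\,d\tau=\frac34\int d\nu/\bar G$ is bounded on this interval. Since $E/\nu=o(1)$ initially by (\ref{init}), it remains $o(1)$ up to $\tau_2$.

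Thus $G\le\delta$ and $|X_\pm-X_*|\le\delta$ at $\tau_2$. Beyond $\tau_2$, (\ref{G}) gives $G\le\delta e^{-(\tau-\tau_2)}$. We apply (\ref{mp}) to $|X_\pm-X_*|$, with $\Lambda=\frac43\delta e^{-(\tau-\tau_2)}$ and $\Sigma=\Lambda|X_*|$. The result is
\begin{equation}\label{end}
|X_\pm-X_*|\le C\delta\ ,\qquad G\le\delta e^{-(\tau-\tau_2)}\qquad(\tau\ge\tau_2)\ ,
\end{equation}
with $C$ depending only on $p$.

Next we locate the end of the solution. By (\ref{om}), $D_\mp\log(\omega_\pm\nu^{1/4})=O(\nu)$ on $[\tau_1,\tau_2]$, so $\omega_\pm\asymp\e\nu^{-1/4}$ there. Afterwards $\omega_\pm$ grows at least like $e^{2(\tau-\tau_2)/3}$. Along a ray $dy=d\tau/\omega_\pm$, so $y\le C/\e$ wherever the solution exists, and $y\asymp1/\e$ where $\tau\ge\tau_2$. The height of $\Delta_J$ is $\e^{-3/2}$, and so the solution cannot fill it.

If $\tau$ were bounded, (\ref{om}) and (\ref{G}) would bound $\beta$, $\pa_\pm\lambda$ and $\pa_\pm\chi$, and the solution would continue. Hence $\tau$ is unbounded and $y_*\asymp1/\e$.

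For the metric (\ref{metric}), $dx_i\wedge dx_j$ is an eigenvector of the curvature operator on two-forms. Its eigenvalue is
\[
-\nabla\phi_i\cdot\nabla\phi_j=-\frac9{2G}\Big[(X_{+i}+\tfrac13)(X_{-j}+\tfrac13)+(i\leftrightarrow j)\Big]\ .
\]
Suppose that two of the numbers $X_{*i}+\frac13$ are nonzero. For small $\delta$, (\ref{end}) makes the corresponding eigenvalue unbounded. Then the trace of one of the first ten powers of the operator is unbounded, and we have a naked singularity.

These three numbers sum to one. The only remaining possibility is therefore $X_*=(-\frac13,-\frac13,\frac23)$, up to permutation. In that case $\bar G(\nu_*)=0$ gives $\nu_*\cU_*=-\frac12$, so $\Pi_*=12\,\cU_*X_*$ with $\cU_*\ne0$. By (\ref{star}), $b=12AX_*$, and the constraint becomes $96A^2=6A(1-2A)$. Thus
\begin{equation}
A=\tfrac1{18}\ ,\qquad p=(-\tfrac16,-\tfrac16,\tfrac12)\ ,
\end{equation}
which is case (c).

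\section{Solitonic Bulk}

We now construct case (c). The constraints are solved by quadratures, as for cylindrical waves~\cite{Kuchar}. We then build an approximate solution and correct it by integrating backwards from infinity, a strategy familiar from dispersive equations~\cite{Merle}.

\subsection{Reduced Hamiltonian}

Let $x_3$ have period $\pi$, and take
\begin{equation}\label{disc}
ds^2=\frac{e^{2\vp}}h\Big[-c^2d\theta^2+(dr+r\,d\theta)^2+hr^2dx_3^2\Big]+e^{\theta-\vp}(dx_1^2+dx_2^2)\ ,
\end{equation}
with $0\le r\le1$ and the brane at $r=1$. This is smooth at the axis $r=0$ if $\vp$ and the positive functions $c,h$ are smooth in $(\theta,r^2)$, and $h=4$ there. In this section a dot means $\pa_\theta$, and a displayed argument $0$ or $1$ is a value of $r$.

Here $\lambda=\theta+\log r$. Put
\[
\cT=\pa_\theta-r\pa_r\ ,\quad a=\tfrac23+r\vp_r\ ,\quad\varpi=\frac{\cT\chi_3}c\ ,\quad F=\frac9G=\frac{he^{-2\vp}}{r^2}\ ,
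\]
and $Q=\frac32(a^2+r^2\varpi^2)$. Then $D_\pm=-r\pa_r\pm(r/c)\cT$, and (\ref{E1})--(\ref{E3}) become
\begin{align}
&rc_r=12c/F\ ,\qquad rF_r=12-(\tfrac43+Q)F\ ,\label{rad}\\
&\dot\vp=c\varpi+1+r\vp_r\ ,\qquad r(\dot\varpi+\varpi)=(ca+r^2\varpi)_r\ ,\label{ev}\\
&\cT\log F=-3ca\varpi\ .\label{mom}
\end{align}
The spatial junction conditions are
\begin{equation}\label{bc}
ca+\varpi=0\ ,\qquad c^{-2}=1-F/9\qquad\mbox{at }r=1\ .
\end{equation}
The remaining equation (\ref{E4}) follows from the Bianchi identity, because $d\lambda\neq0$. The remaining junction condition follows from the Codazzi equation $H(K^t_t-1)=0$, because $H>0$.

From now on $m=1-F(1)/9$. Given $\Psi=(\vp,\varpi)$, we solve (\ref{rad}) and the second condition in (\ref{bc}) by
\begin{equation}\label{quad}
\begin{gathered}
I=\frac32\int_0^r(\vp_r^2+\varpi^2)\,r\,dr\ ,\qquad\hat c=4+12\int_0^re^{2\vp+I}r\,dr\ ,\\
h=\hat c\,e^{-I}\ ,\qquad c=m^{-1/2}\,\hat c/\hat c(1)\ .
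\end{gathered}
\end{equation}
Let $\cX$ be the space $H^1\times L^2$ of pairs of radial functions on the unit disc, and $\langle f,g\rangle=\int_0^1fg\,r\,dr$. A radial $H^1$ function grows at most like $|\log r|^{1/2}$. Hence $I$ and $\hat c$ are entire maps from the complexified $\cX$ to $C[0,1]$, and $m$ is entire.

Varying (\ref{rad}) gives $r(\hat c\,\delta\log F)_r=-\hat c\,\delta Q$. For a smooth variation $\delta\Psi=(f,g)$ this integrates to
\begin{equation}\label{var}
\hat c\,\delta\log F=-8f(0)-3\int_0^r\hat c\,(af_r+r\varpi g)\,dr\ .
\end{equation}
It follows that the functional
\begin{equation}
\cH(\Psi)=\tfrac23\,\mathrm{artanh}\sqrt m+\langle1+r\vp_r,\varpi\rangle
\end{equation}
has differential
\[
d\cH[f,g]=\tfrac23c(0)f(0)+\int_0^1(ca+r^2\varpi)f_r\,dr+\langle c\varpi+1+r\vp_r,g\rangle\ .
\]
The small parameter is now $\e=e^{-3\theta}$. Define $\cE=\e^{-2}\cH$, $\Gamma(f,g)=(0,g)$ and
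\[
\Omega\big((f_1,g_1),(f,g)\big)=\e^{-2}\big(\langle f_1,g\rangle-\langle g_1,f\rangle\big)\ .
\]
The weak form of (\ref{ev}), including the first condition in (\ref{bc}), is then
\begin{equation}\label{weak}
\cR(\Psi):=d\cE(\Psi)-\Omega(\dot\Psi+\Gamma\Psi,\ \cdot\ )=0\ .
\end{equation}
We shall verify (\ref{mom}) at the end.

\subsection{Expansion about the soliton}

Put $R=r/\e^3$, define $\rho\ge1$ by $\rho^6-\rho^2=R^2$, and let $W=3\rho^4-1=3R^{4/3}+O(1)$. The AdS soliton is $\vp_0=9\theta-2\log\rho$ with $\varpi=0$. For it,
\[
\hat c=2W\ ,\quad a=\frac4{3W}\ ,\quad F=\frac{W^2}{\rho^2R^2}\ ,\quad P:=1+r\vp_{0r}=\frac13+\frac4{3W}\ ,
\]
and differentiation gives
\begin{equation}\label{P}
\dot\vp_0=9P\ ,\qquad rWP_r=-\frac{16}F\ ,\qquad r(rWP_r)_r=-\frac{64P}{WF}\ .
\end{equation}
Our first approximation is
\[
\Psi_0=(\vp_0,\varpi_0)\ ,\qquad\varpi_0=\frac8{k\e^2W}\ ,\qquad k=\sqrt{45}\ .
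\]
Since $R\,dR=\rho W d\rho$, we have $\langle1,W^{-1}\rangle=\frac12\e^4(1+O(\e^2))$ and $\langle\varpi_0,\varpi_0\rangle=O(\e^2)$.

For $u=(f,g)$ define
\[
\xi(u)=f(1)\ ,\quad\eta(u)=\e^{-2}\langle1,g\rangle\ ,\quad B(u,u)=\int_0^1W\Big[P^2\big((f/P)_r\big)^2+g^2\Big]r\,dr\ .
\]
All estimates use the $\theta$-dependent norm $\|u\|^2=\xi^2+B(u,u)$ and the induced norms on multilinear forms. Constants are independent of large $\theta$.

The integral $\int_r^1dr/(rW)$ is $O(R^{-4/3})$ for $R\ge1$ and $O(1+|\log R|)$ for $R\le1$. Apply the Cauchy-Schwarz inequality to $f$ and to $f/P$, and use (\ref{P}). This shows that $\|u\|^2\asymp\xi^2+\langle W,f_r^2+g^2\rangle$, and that
\begin{equation}\label{pt}
|f(r)-\xi|^2\le C\|u\|^2\int_r^1\frac{dr}{rW}\ .
\end{equation}
In particular $\langle(f-\xi)^2,W^{-1}\rangle\le C\e^6\|u\|^2$, so
\begin{equation}\label{Om}
\Omega(u,Z)=\xi(u)\eta(Z)-\eta(u)\xi(Z)+O(\e)\|u\|\|Z\|\ .
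\end{equation}
The explicit formulas also show that $\dot\Psi_0$, $\eta$, $B$ and $\Omega$ are bounded, together with all their $\theta$-derivatives.

\begin{lemma}
There is $\varrho>0$ such that, for large $\theta$, $\cE$ is holomorphic and uniformly bounded on $\|\Psi-\Psi_0\|<2\varrho$. For real $\Psi$ in this ball, $c\asymp\e^2W$. At $\Psi_0$ we have $\e^{-4}m=k^{-2}+O(\e)$ and
\begin{align}
d\cE&=\tfrac{4k}9\,\xi+3\eta+O(\e)\ ,\label{d1}\\
d^2\cE&=\tfrac k3\big(B-\tfrac{16}3\xi^2\big)-\tfrac{k^3}6\big(\tfrac43\xi+\tfrac8k\eta\big)^2+O(\e)\ .\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Put $\mu=\e^{-4}m$. Let $\Psi=(\vp_0+f,g)$, with $(f,g)$ complex and of bounded norm. We have $e^{2\vp}r\,dr=\rho^{-4}e^{2f}R\,dR$. So (\ref{quad}) and (\ref{pt}) bound $I$ and $\hat c$ on $R\le1$, and $F$ at $R=1$. On $R\ge1$ the integral $\int R^{4/3}|Q|\,dr/r$ is bounded, and
\[
r\pa_r\big[R^{4/3}(9-F)\big]=R^{4/3}QF\ .
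\]
Gronwall's inequality bounds $R^{4/3}(9-F)$, and hence $\mu$.

By (\ref{var}), $d\mu[0,\delta\varpi]=\langle\cW\varpi,\delta\varpi\rangle$, where
\[
\cW=\tfrac13\e^{-4}e^{-2\vp(1)-I(1)}\,\hat c=\tfrac13R^{4/3}F\exp\Big(-\int_r^1Q\,\frac{dr}r\Big)\ .
\]
The second expression is $W+O(1)$ for $R\ge1$. Evaluating at $R=1$ shows that the constant $|\cW/\hat c|$ is $\asymp1$. Thus $\cW=W+O(1)$ everywhere. For real $\Psi$ we also have $\hat c\ge4$, so $\cW\asymp W$. Integrating $d\mu$ in the direction $(0,\varpi_0)$ gives
\begin{equation}\label{kin}
\mu(\Psi_0+u)=\mu(\vp_0+f,g)+\frac8k\,\eta(u)+\frac{16}{k^2}+O(\e)\ .
\end{equation}

At the static point $(\vp_0,0)$, (\ref{var}) gives $\delta\log F=-4f/W$. By (\ref{rad}), $r(\delta\log\hat c)_r=48f/(WF)$. We vary (\ref{var}) once more and integrate by parts, using (\ref{P}) in the second step:
\begin{align*}
-\tfrac13W(1)\,d^2\log F(1)&=\int_0^1\Big[W(f_r^2+g^2)-\frac{64f^2}{r^2WF}\Big]r\,dr\\
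&=B(u,u)-\frac{16\,\xi^2}{F(1)P(1)}\ .
\end{align*}
These identities extend from smooth $u$ to $\cX$ by density. (For $\xi=0$ the last one expresses, in our sector, the perturbative positivity found in~\cite{HM}.) Hence at the static point, up to $O(\e^4)$,
\[
\mu=-\tfrac13\ ,\qquad d\mu=\tfrac43\xi\ ,\qquad d^2\mu=B-\tfrac{16}3\xi^2\ .
\]

By (\ref{kin}), $\mu(\Psi_0)=\frac1{45}+O(\e)$. By Cauchy's estimates, $\mu$ stays near $\frac1{45}$ on a ball of fixed radius. There $c=m^{-1/2}\cW/\cW(1)\asymp\e^2W$ for real $\Psi$. Using $r/W=O(\e^3)$ and $\langle1,W^{-3}\rangle=O(\e^6)$ in the second term of $\cH$, we get
\[
\cE(\Psi_0+u)=\tfrac23\sqrt{\mu(\Psi_0+u)}+\tfrac13\big(\eta(u)+\tfrac4k\big)+O(\e)\ .
\]
The errors here and in (\ref{kin}) are holomorphic in $u$, so their derivatives are also $O(\e)$. This proves (\ref{d1}) and (\ref{d2}).
\end{proof}

By Cauchy's estimates, every derivative of $\cE$ is uniformly bounded on the ball of radius $\varrho$.

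\subsection{Solution to all orders}

Let $S^n$ denote the smooth functions of $\theta$ which, together with all derivatives, are $O(\e^{n'})$ for every $n'<n$. By interpolation on unit intervals, it suffices to check this bound for the function itself, provided all its derivatives are bounded. For the residuals below, boundedness follows from the chain rule.

Write $\dot\eta$ for the total derivative of $\eta(u)$, so that $\eta(\dot u+\Gamma u)=\dot\eta-5\eta$. Then (\ref{Om}) gives
\[
\Omega(\dot\Psi_0+\Gamma\Psi_0,\ \cdot\ )=3\eta+\frac{20}k\,\xi+O(\e)\ .
\]
This agrees with (\ref{d1}), because $k^2=45$. Hence $\cR(\Psi_0)\in S^1$.

Suppose that $\Psi-\Psi_0\in S^1$ and $\cR=\cR(\Psi)\in S^n$, with $n\ge1$. Introduce
\[
z_1=\big(P/P(1),\,0\big)\ ,\qquad z_2=\big(0,\,\e^2W^{-1}/\langle1,W^{-1}\rangle\big)\ .
\]
These vectors are dual to $\xi,\eta$ and are bounded with all derivatives. The space $\cX_\perp=\ker\xi\cap\ker\eta$ is independent of $\theta$. We have $B(z_1,\cdot)=0$ and $B(z_2,\cdot)=(2+O(\e^2))\eta$.

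Take $u=\xi z_1+\eta z_2+v\in S^n$ with $v\in\cX_\perp$. By (\ref{Om}) and (\ref{d2}), $\cR(\Psi+u)\in S^{n+1}$ provided that
\[
\tfrac k3B(v,Z)=-\cR[Z]\qquad(Z\in\cX_\perp)\ ,
\]
\[
\frac d{d\theta}\begin{pmatrix}\xi\\ \eta\end{pmatrix}=\begin{pmatrix}-80&-10k\\ 136k/9&85\end{pmatrix}\begin{pmatrix}\xi\\ \eta\end{pmatrix}+\begin{pmatrix}\cR[z_2]\\-\cR[z_1]\end{pmatrix}.
\]
The first equation has a solution in $S^n$, since $B$ is the inner product on $\cX_\perp$. The matrix has trace $5$ and determinant $0$. Its eigenvalues are thus $0$ and $5$, and integration from $\theta=\infty$ solves the second equation in $S^n$. (The zero eigenvalue is required by invariance under translations of $\theta$, which checks (\ref{d2}).)

We iterate, and sum the corrections with cutoffs that switch them on at sufficiently rapidly increasing times, as in Borel's lemma. This gives $\bar\Psi\in\Psi_0+S^1$ with $\cR(\bar\Psi)\in S^n$ for every $n$.

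\subsection{Exact solution}

For $\Psi=\bar\Psi+u$, equation (\ref{weak}) reads
\begin{equation}\label{u}
\Omega(\dot u+\Gamma u,Z)=\big\{d\cE(\bar\Psi+u)-d\cE(\bar\Psi)+\cR(\bar\Psi)\big\}[Z]\ .
\end{equation}
Put $\ell(u)^2=\Omega(u,z_2)^2+\Omega(u,(1,0))^2$. The two linear forms here are $\xi+O(\e)$ and $-\eta$. After decreasing $\varrho$, (\ref{d2}) provides a constant $K$ such that
\begin{equation}\label{coer}
d^2\cE(\Psi)(u,u)+K\ell(u)^2\ge\|u\|^2\qquad(\|\Psi-\Psi_0\|\le\varrho)
\end{equation}
for real $\Psi,u$ and all $\theta\ge\theta_0$, with $\theta_0$ large.

For each large integer $n$, multiply $\cR(\bar\Psi)$ by a translate of a fixed cutoff, equal to $1$ for $\theta\le n-1$ and $0$ for $\theta\ge n$. Restrict $u$ and $Z$ to the space $\cX_n$ of pairs of polynomials in $r^2$ of degree at most $d_n$. Choose $d_n\uparrow\infty$ so large that the $L^2$ projection of $z_2$ onto $\cX_n$ has norm at most $2$ on $[\theta_0,n]$. As $\Omega$ is nondegenerate on $\cX_n$, (\ref{u}) becomes an ordinary differential equation. We solve it backwards from $u=0$ at $\theta=n$.

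Write $u_j=\pa_\theta^ju$ and
\[
N_j=\sum_{i<j}\|u_i\|+\sum_{i\le j+1}\|\pa_\theta^i\cR(\bar\Psi)\|\ .
\]
Assume for the moment that $\|u\|\le\varrho/2$ and $\|u_1\|\le1$, and that the $u_i$ with $i<j$ are bounded. Since $\dot\Omega=6\Omega$, applying $(\pa_\theta-6)^j$ to (\ref{u}) gives
\begin{equation}\label{uj}
\Omega(\dot u_j+\Gamma u_j,Z)=B_j(u_j,Z)+s_j[Z]\ .
\end{equation}
Here $B_0=\int_0^1d^2\cE(\bar\Psi+su)\,ds$, and $B_j=d^2\cE(\bar\Psi+u)$ for $j\ge1$. By the chain rule, with constants independent of $n$,
\[
\|\dot B_j\|\le C\ ,\qquad\|s_j\|\le C_jN_j\ ,\qquad\|\dot s_j\|\le C_j(N_j+\|u_j\|)\ .
\]
By (\ref{coer}),
\[
E_j:=\tfrac12B_j(u_j,u_j)+s_j[u_j]+K\ell(u_j)^2\ \ge\ \tfrac14\|u_j\|^2-C_jN_j^2\ .
\]
Taking $Z=\dot u_j+\Gamma u_j$ makes the left side of (\ref{uj}) vanish, so
\[
B_j(u_j,\dot u_j)+s_j[\dot u_j]=-B_j(u_j,\Gamma u_j)-s_j[\Gamma u_j]\ .
\]
Taking for $Z$ the vector $(1,0)$ and the projection of $z_2$ bounds the derivatives of the two forms in $\ell(u_j)$ by $C_j(\|u_j\|+N_j)$. Hence $|\dot E_j|\le C_j(\|u_j\|^2+N_j^2)$, and
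\[
\|u_j(\theta)\|^2\le C_jN_j^2+C_j\int_\theta^n\big(\|u_j\|^2+N_j^2\big)\,d\theta'\ .
\]
If $N_j$ decays faster than every exponential in $\theta$, Gronwall's inequality shows that $u_j$ does too, uniformly in $n$. The cases $j=0,1$ improve the assumed bounds on $u$ and $u_1$ when $\theta_0$ is large. So the solutions exist on $[\theta_0,\infty)$, and induction gives the decay for every $j$.

Call these solutions $u^{(n)}$. By the Arzel\`a-Ascoli theorem in the weak topology, a subsequence converges weakly at each $\theta$, with all derivatives, to a smooth rapidly decaying curve $u$ in $\cX$.

The convergence of $u^{(n)}$ is in fact strong. Fix $\theta$, choose $Z_n\in\cX_n$ with $Z_n\to u$, and test (\ref{u}) with $u^{(n)}-Z_n$. The left side tends to zero, by compactness of $H^1\subset L^2$. Consequently
\[
\big\{d\cE(\bar\Psi+u^{(n)})-d\cE(\bar\Psi+u)\big\}[u^{(n)}-u]\to0\ .
\]
Also $\ell(u^{(n)}-u)\to0$, so (\ref{coer}) gives $\|u^{(n)}-u\|\to0$. Passing to the limit, we obtain an exact solution $\Psi\in\Psi_0+S^1$ of (\ref{weak}).

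\subsection{Geometry of the solution}

Lemma 2 gives $r/c=O(\e)$, so $c>r$. Put $\zeta=r^2$ and
\[
N=\frac12\int_0^\zeta\big(\dot\varpi+\varpi-8ce^{2\vp}/h\big)\,d\zeta\ .
\]
Integrating (\ref{ev}) from the axis, we find
\[
2c\,\vp_\zeta=N/\zeta-\varpi\ ,\qquad(c^2-\zeta)\varpi=c(\dot\vp-1)-N\ .
\]
There is no integration constant, because $\Psi\in\cX$. The following statements hold with all $\theta$-derivatives. Hardy's inequality gives $N/\zeta\in L^2(d\zeta)$, so $\vp$, and then $\varpi$, are continuous on $[0,1]$. If $\vp,\varpi,h,c$ are $C^n$ in $\zeta$, then $N$ is $C^{n+1}$ and $N/\zeta$ is $C^n$. The first equation, then (\ref{quad}), then the second equation show that all four are $C^{n+1}$. Hence (\ref{disc}) is smooth, including at the axis.

To verify (\ref{mom}), note that (\ref{ev}) gives $\cT a=r(c\varpi)_r$ and $\cT(r\varpi)=(ca)_r$. Applying $\cT$ to (\ref{rad}), we get
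\[
r(c\,\cT\log F)_r=-c\,\cT Q=-3r(c^2a\varpi)_r\ .
\]
At the axis, $\cT\log F=2-2\dot\vp=-3ca\varpi$. So (\ref{mom}) holds everywhere, and all the Einstein equations and junction conditions are satisfied.

On the brane,
\[
\phi_3=\vp(1)=3\theta+S^1\ ,\quad\phi_1=\phi_2=-\theta+S^1\ ,\quad\frac{dt}{d\theta}=\frac{c(1)}3=\sqrt5\,e^{6\theta}(1+S^1)\ .
\]
Therefore $t=\frac{\sqrt5}6e^{6\theta}(1+S^1)\to\infty$. Condition (\ref{ss}) holds with $p=(-\frac16,-\frac16,\frac12)$, and the errors are $O(t^{-s})$ for every $s<\frac12$.

Outgoing rays obey $dr/d\theta=c-r\asymp\e^2W$. They reach the brane from any point within $\Delta\theta=O(\e)$, so there is no horizon. By uniqueness, the bulk over any $J$ lies in the compact slab $\theta(J)\times D^2\times T^2$, on which the curvature is bounded. This completes the proof of the theorem.

\section{AdS/CFT correspondence}

The solution of Section 4 has a simple dual description. The $x_3$ circle on the brane has length $L=\pi e^{\phi_3}$. Restoring $l$, the Einstein tensor of the brane is, to leading order,
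\begin{equation}
G^\mu_{\ \nu}\simeq\frac5{36t^2}\,\mathrm{diag}(1,1,1,-3)\simeq\frac{\pi^4l^2}{L^4}\,\mathrm{diag}(1,1,1,-3)\ .
\end{equation}
This is $8\pi G_4=\kappa^2/l$ times the Casimir stress of two copies of the dual field theory on a circle~\cite{HM}. With such a source the exponents follow from elementary four-dimensional algebra. The theorem shows that an exact bulk exists for them, and that no other anisotropic Weyl stress can persist at order $t^{-2}$ under (\ref{ss}).

This also bears on the holographic question raised in~\cite{Soda}. Define $w$ by $\dot\cU=-3(1+w)H\cU$. Then (\ref{con}) gives
\[
w=\frac13+\frac{\sigma\cdot\Pi}{9H\cU}\ ,
\]
which tends to (\ref{w}) when $\cU_*\neq0$. The excess over $1/3$ measures the work done by the anisotropic stress, so $w$ is not a squared sound speed. For $0<A<1/3$ the bulk is singular unless $A=1/18$. At that value our solution carries negative vacuum energy and has no horizon entropy.

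\section{Conclusion}

We have classified the late-time exponents of vacuum Bianchi type I branes with a regular bulk. Either the bulk fluid becomes negligible and the exponents are those of Minkowski or Kasner spacetime, or
\[
w=\frac13\quad(\mbox{realized by a black brane})\ ,\qquad w=11\quad(\mbox{realized by a soliton})\ .
\]
Every other member of the continuous family (\ref{w}) produces a naked curvature singularity at conformal depth of order $\sqrt{lt}$.

The classification concerns exponents, under assumption (\ref{ss}). We have not shown that every regular brane satisfies (\ref{ss}). Our $w=11$ brane approaches its power law asymptotically, and we leave open whether the uncorrected power law has a regular bulk.

\end{document}
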